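\documentclass{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newcommand{\hr}{\hat\rho}
\newcommand{\hp}{\hat p}
\newcommand{\hj}{\hat\jmath}
\newcommand{\hq}{\hat q}
\newcommand{\hn}{\hat n}
\newcommand{\Kas}{\mathcal K}

\begin{document}

\title{The initial singularity of the surface-symmetric Einstein-Vlasov system for data of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the past evolution of cosmological spacetimes with collisionless matter and spherical, plane or hyperbolic symmetry. For every cosmological constant and all non-vacuum data with compactly supported momenta, the area radius decreases to zero and there are particle horizons. The singularity is crushing, and smooth solutions with compact surfaces of symmetry have no $C^2$ extension to the past. Up to a set of measure zero, the spatial circle splits into an open set on which the solution has Kasner asymptotics and a set on which an explicit limit vanishes. The size of the second set is bounded by integrals of the data. No smallness or genericity assumption is made.
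\end{abstract}

\section{Introduction}

Cosmological solutions of the Einstein-Vlasov system with spherical ($k=1$), plane ($k=0$) or hyperbolic ($k=-1$) symmetry can be evolved towards the past with the area radius $t$ as time. We ask whether $t=0$ is reached, and what the solution looks like there, when neither the size of the data nor the cosmological constant $\Lambda$ is restricted.

For $\Lambda=0$ and small data, Rein \cite{rein} proved existence up to $t=0$ and found a crushing, velocity dominated curvature singularity. Weaver \cite{weaver} obtained existence without smallness in $T^2$ symmetry, which includes $k=\Lambda=0$. The main theorem of Tchapnda \cite{tchapnda} gives existence for all data if $k\ge0$ and $\Lambda\le0$. That paper also treats small or homogeneous data for the other signs, and derives Kasner asymptotics for small data. Smulevici \cite{smulevici} then proved existence for all non-vacuum data if $k\le0$ and $\Lambda\ge0$. These results leave out the two cases with $k\Lambda>0$.

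Dafermos and Rendall \cite{DR} showed, for all $k$ and $\Lambda$, that the past development has one of two Penrose diagrams. In the second, radial light rays circle the universe infinitely often and the area radius tends to a non-negative constant. They proved $C^2$ past inextendibility for non-vacuum data if $k=1$, or if $k=0$ and $\Lambda\le0$. In the other cases they used a genericity condition which excludes compactly supported momenta. Crushing singularities for large data with $\Lambda=0$ are treated in \cite{rendall95,ARR}. To our knowledge, Kasner asymptotics have been derived only for small data and for homogeneous models (see \cite{rendall96}).

Here the following statements are proved for all $k$, all $\Lambda$ and all non-vacuum data.
\begin{enumerate}
\item The solution exists on $(0,t_0]$ (Theorem \ref{t:exist}). Moreover, there are particle horizons, with a quantitative bound (Theorem \ref{t:horizon}), so the second diagram of \cite{DR} never occurs.
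\item The singularity is crushing and the curvature is unbounded (Theorem \ref{t:sing}). If the surfaces of symmetry are compact, past inextendibility holds without any genericity condition (Theorem \ref{t:scc}).
\item The function $te^{\lambda-\mu}$ (see (\ref{metric})) has a pointwise limit as $t\to0$. Almost every point at which this limit is positive has a whole neighbourhood with Kasner asymptotics (Theorem \ref{t:kasner}).
\end{enumerate}

The first tool is an energy identity used in the expanding direction in \cite{ARR,TN}. With the weight $\sqrt t$ it gives a bound which is uniform down to $t=0$ for all signs of $k$ and $\Lambda$. We combine it with an idea of Weaver \cite{weaver}, also used in \cite{smulevici}: a bounded distribution with a fixed number of particles must carry energy. The second tool is a change of variables in the characteristic system. It replaces the matter density at the position of a particle by spatial integrals, which can be estimated by a maximal function. Statement 3 is similar in spirit to Ringstr\"om's results on the asymptotic velocity in vacuum Gowdy spacetimes \cite{ringstrom}, but the method is different.

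We use the equations in the form given in \cite{TN,tchapnda}. The metric is
\begin{equation}\label{metric}
ds^2=-e^{2\mu(t,r)}dt^2+e^{2\lambda(t,r)}dr^2+t^2d\Sigma_k^2 ,
\end{equation}
where $d\Sigma_k^2$ is a metric of constant curvature $k$ on a surface $\Sigma$. The particles have unit mass. Their distribution $f(t,r,w,F)\ge0$ depends on the radial momentum $w\in\mathbb R$ and the squared angular momentum $F\ge0$. All functions have period $1$ in $r$, and we write $S^1=\mathbb R/\mathbb Z$. Put
\[
m=\sqrt{1+F/t^2},\qquad E=\sqrt{m^2+w^2}.
\]
With a dot for $\partial_t$ and a prime for $\partial_r$, the system is
\begin{gather}
Df:=\partial_tf+e^{\mu-\lambda}\frac wE\,\partial_rf-(\dot\lambda w+e^{\mu-\lambda}\mu'E)\,\partial_wf=0,\label{vlasov}\\
e^{-2\mu}(2t\dot\lambda+1)+k-\Lambda t^2=8\pi t^2\rho,\label{e1}\\
e^{-2\mu}(2t\dot\mu-1)-k+\Lambda t^2=8\pi t^2p,\label{e2}\\
\mu'=-4\pi te^{\lambda+\mu}j,\label{e3}
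\end{gather}
where
\[
(n,\rho,p,j,q)=\frac{\pi}{t^2}\int_{-\infty}^\infty\!\int_0^\infty\Big(1,\,E,\,\frac{w^2}{E},\,w,\,\frac{F}{t^2E}\Big)f\,dF\,dw .
\]
The remaining Einstein equation follows from these \cite[Proposition 2.3]{TN}. The operator $D$ is the time derivative along characteristics. Data $(\mathring f,\mathring\lambda,\mathring\mu)$ are given at $t=t_0>0$.

Section 2 contains the existence theorem and the horizon estimate. Section 3 deals first with the nature of the singularity and then with the Kasner asymptotics. Section 4 lists what remains open.

\section{On past global existence and horizons}

\subsection{Existence up to $t=0$}

We start from the local theory in \cite[Theorems 3.1 and 3.2]{TN}, which extends that of \cite{rein}. A solution is \emph{regular} if $f,\lambda,\mu,\dot\lambda,\mu'$ are $C^1$ and $f$ has compact support in $(w,F)$, uniformly in $r$ and locally uniformly in $t$.

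\begin{proposition}\label{p:local}
Let $0\le\mathring f\in C^1$, $\mathring\lambda\in C^1$ and $\mathring\mu\in C^2$ be periodic in $r$ and satisfy (\ref{e3}). Suppose that $|w|\le w_0$ and $F\le F_0$ on the support of $\mathring f$. Then these data have a unique regular solution on a maximal interval $(T,t_0]$ with $0\le T<t_0$. If $\mu$ is bounded above on this interval and $w$ is bounded on the support of $f$, then $T=0$.
\end{proposition}

\emph{From now on we consider such a solution with $\mathring f\not\equiv0$.} Positive constants $c,C$ may depend on the solution, but not on $t$, $r$ or the characteristic under consideration. A \emph{particle} is a characteristic on which $f>0$. Both $f$ and $F$ are constant along characteristics, so every particle satisfies
\[
1\le m\le m_0/t,\qquad m_0:=\sqrt{t_0^2+F_0}.
\]

A hat on a matter quantity means multiplication by $4\pi t^2$. From the definitions,
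\[
|\hj|\le\hr,\qquad \hp+\hq\le\hr,\qquad 2|\hj|\le\hr+\hp .
\]
Set
\[
M=te^{-2\mu},\qquad b=e^{\lambda+\mu},\qquad a=Mb=te^{\lambda-\mu},\qquad V=\Lambda t^2-k,
\]
and let $V_0=\sup_{(0,t_0]}|V|$. The field equations become
\begin{equation}\label{field}
\dot\lambda=-\frac1{2t}+\frac{2\hr+V}{2M},\qquad
\dot\mu=\frac1{2t}+\frac{2\hp-V}{2M},\qquad
e^{\mu-\lambda}\mu'=-\frac{\hj}{M},
\end{equation}
and they imply
\begin{equation}\label{Mba}
\dot M=V-2\hp,\qquad \dot b=\frac{\hr+\hp}{M}\,b,\qquad \dot a=(V+\hr-\hp)\,b .
\end{equation}
In particular $\dot b\ge0$ and $\dot a\ge-V_0b$, so $a,b\le C$ on $(T,t_0]$.

The characteristic flow preserves $e^\lambda\,dr\,dw\,dF$, because
\[
\partial_te^\lambda+\partial_r(e^\lambda Dr)+\partial_w(e^\lambda Dw)=0 .
\]
We count particles, with $r$ taken modulo $1$, by the invariant measure $4\pi^2fe^\lambda\,dr\,dw\,dF$. Their total number is the constant $N=\int_0^1e^\lambda\hn\,dr>0$.

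\begin{lemma}\label{l:energy}
Let $\mathcal E=\sqrt{t_0}\int_0^1b\,(\hr+V_0/2)\,dr\big|_{t=t_0}$. On $(T,t_0]$ we have
\begin{gather}
\partial_t(b\hr)+\partial_r\Big(\frac{t\hj}{M}\Big)=\frac{b}{2t}(\hr+\hp-2\hq)-\frac V2\,\dot b,\label{law}\\
\int_0^1b\hr\,dr\le\mathcal E\,t^{-1/2},\label{energy}\\
\Big(\int_Je^\lambda\hn\,dr\Big)^2\le Ct^{-3/2}\int_Ja\,dr\quad\text{for every measurable }J\subset S^1 .\label{number}
\end{gather}
\end{lemma}
{\bf Proof.} For a $C^1$ function $\phi(t,r,w,F)$, the Vlasov equation gives
\[
\partial_t\iint\phi fe^\lambda\,dF\,dw+\partial_r\iint\phi fe^\mu\frac wE\,dF\,dw=\iint(D\phi)fe^\lambda\,dF\,dw .
\]
For $\phi=e^\mu E$ the terms containing $\mu'$ cancel, and
\[
D\phi=e^\mu\Big(\dot\mu E-\dot\lambda\frac{w^2}E-\frac F{t^3E}\Big).
\]
By (\ref{field}), $\dot\mu\hr-\dot\lambda\hp=(\hr+\hp)\big(\frac1{2t}-\frac V{2M}\big)$. This proves (\ref{law}).

Since $\hq\le\hr$ and $\dot b\ge0$, it follows that
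\begin{align*}
\frac d{dt}\Big(\sqrt t\int_0^1b\hr\,dr\Big)&=\frac1{2\sqrt t}\int_0^1b\,(2\hr+\hp-2\hq)\,dr-\frac{\sqrt t\,V}2\int_0^1\dot b\,dr\\
&\ge-\frac{\sqrt{t_0}\,V_0}2\,\frac d{dt}\int_0^1b\,dr .
\end{align*}
Integration over $[t,t_0]$ gives (\ref{energy}).

Splitting the integral for $\hn$ at $|w|=A$ gives $\hn\le8\pi^2F_0\|\mathring f\|_\infty A+\hr/A$ for every $A>0$. Hence $\hn^2\le C\hr$. Since $e^{2\lambda}=ab/t$, we get $e^\lambda\hn\le C(a/t)^{1/2}(b\hr)^{1/2}$. Now (\ref{number}) follows from the Cauchy-Schwarz inequality and (\ref{energy}). $\Box$

\begin{theorem}\label{t:exist}
For every $k\in\{-1,0,1\}$ and $\Lambda\in\mathbb R$, and all data as in Proposition \ref{p:local} with $\mathring f\not\equiv0$, the solution exists on $(0,t_0]$.
\end{theorem}
{\bf Proof.} Taking $J=S^1$ in (\ref{number}) gives $\int_0^1a\,dr\ge ct^{3/2}$. Since $a=Mb$ and $b\le C$, we obtain $\max_rM(t,r)\ge ct^{3/2}$. The oscillation of $\ln M$ over the circle is at most
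\[
\int_0^1|\mu'|\,dr=\frac1t\int_0^1b|\hj|\,dr\le\mathcal Et^{-3/2}.
\]
Thus $M\ge ct^{3/2}\exp(-\mathcal Et^{-3/2})$ everywhere.

Suppose that $T>0$. Then $e^\mu$, $1/M$ and $m$ are bounded on $(T,t_0]$. To bound $w$ we use the rescaling argument of \cite{weaver,tchapnda}. The variable $U=e^\mu w$ satisfies
\[
DU=\Big(\frac1t-\frac{V+\hr-\hp}{M}\Big)U+\frac{\hj}{M}\,\frac{e^\mu m^2}{E}.
\]
Let $\bar U(t)$ be $2$ plus the supremum of $|U|$ over all particles and all times in $[t,t_0]$. Then
\[
\hr-\hp=4\pi^2\iint\frac{m^2}Ef\,dF\,dw\le C\ln(2+e^{-\mu}\bar U),\qquad |\hj|+\hp\le Ce^{-2\mu}\bar U^2 .
\]
As $1/M\le Ce^{2\mu}\le C$, these give $(\hr-\hp)/M\le C\ln\bar U$ and $|\hj|/M\le C\bar U^2$. Also $e^\mu|U|/E\le e^{2\mu}\le C$. Therefore $|D(U^2)|\le C\bar U^2\ln\bar U$, and
\[
\bar U(t)^2\le C+C\int_t^{t_0}\bar U(s)^2\ln\bar U(s)\,ds .
\]
Solutions of $\dot v=Cv\ln v$ do not blow up in finite time, so $\bar U$ is bounded. It follows that $\hp\le CM$, and (\ref{Mba}) and Gronwall's inequality bound $M$ from above. Hence $w=e^{-\mu}U$ is bounded, which contradicts Proposition \ref{p:local}. $\Box$

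\begin{remark}\rm
In vacuum, $M={\rm const}-kt+\Lambda t^3/3$. Unless $k\ge0$ and $\Lambda\le0$, there are vacuum data for which this vanishes at a time in $(0,t_0)$. So the assumption $\mathring f\not\equiv0$ is needed in precisely the cases outside the main theorem of \cite{tchapnda}.
\end{remark}

\subsection{Particle horizons}

The function $V$ has one sign near $t=0$. If $V\ge0$ there, then $\dot a\ge0$ there. If $V\le0$ there, then $\dot M\le0$, so $M\ge c$ and $\dot a\ge-V_0a/M\ge-Ca$. In either case $\dot a\ge-Ca$ on all of $(0,t_0]$. Consequently
\begin{equation}\label{mono}
a(s,r)\le Ca(t,r)\ \text{ for }s\le t,\qquad\text{and}\qquad a_0(r):=\lim_{t\to0}a(t,r)\ \text{ exists.}
\end{equation}

For $P=(t,r)$ and $s\le t$, let $J_P(s)\subset\mathbb R$ be the closed interval between the two radial light rays $dr/ds=\pm s/a$ through $P$. The union of the sets $\{s\}\times J_P(s)$ is the \emph{past cone} of $P$.

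\begin{theorem}\label{t:horizon}
(a) The number of particles which ever meet the past cone of a point at time $t$ is at most $Ct^{1/4}$.

(b) There is a constant $R_0$ such that $|r(t)-r(s)|\le R_0$ along every causal curve, for all $s,t\in(0,t_0]$.

(c) Every causal curve has length at most $C\sqrt t$ to the past of time $t$. Moreover,
\begin{equation}\label{lapse}
\int_0^{t_0}e^{2\mu(t,r)}\,dt\le C\quad\text{for all }r .
\end{equation}
\end{theorem}
{\bf Proof.} (a) Let $P=(t,r)$. Along either ray through $P$, and for $t/2\le s\le t$, (\ref{mono}) gives $a(t/2,r(s))\,|dr/ds|\le Cs$. Hence
\[
\int_{J_P(t/2)}a(t/2,r)\,dr\le Ct^2 .
\]
By (\ref{number}), at most $Ct^{1/4}$ particles lie in $J_P(t/2)$, modulo $1$, at time $t/2$.

Put $s_i=2^{-i}t$, and let $P_i^\pm$ be the points on the two rays at time $s_i$. A particle which meets the past cone of $P$ meets one of the rays at a time in some interval $[s_{i+1},s_i]$. Since it moves causally, at time $s_{i+1}$ it lies in $J_{P_i^+}(s_{i+1})$ or $J_{P_i^-}(s_{i+1})$. The total number of such particles is at most $C\sum_is_i^{1/4}\le Ct^{1/4}$.

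(b) Choose $t_1$ so small that the bound in (a) is less than $N$. If $P$ lies at a time $t\le t_1$, then every $J_P(s)$ has length less than $1$, since otherwise all particles would meet the cone. On $[t_1,t_0]$ the coordinate speed of light $t/a$ is bounded.

(c) Let $L=\partial_t+e^{\mu-\lambda}\partial_r$, and define $u$ by $Lu=0$ and $u(t_0,r)=r$. By (b), $|u-r|\le R_0$. The variational equation of the rays gives $u'>0$ and $L\ln u'=-(e^{\mu-\lambda})'$. Therefore
\[
L\ln\frac{u'}b=-\dot\lambda-\dot\mu-2e^{\mu-\lambda}\mu'=-\frac{\hr+\hp-2\hj}{M}\le0 .
\]
This is the Raychaudhuri monotonicity used in \cite{DR}. It gives $u'\ge cb$ for $t\le t_0$.

On a causal curve write $dr/dt=ve^{\mu-\lambda}$ with $|v|\le1$. Then
\[
-\frac{du}{dt}=e^{\mu-\lambda}u'(1-v)\ge ce^{2\mu}(1-v^2).
\]
Along the curve $u$ changes by at most $3R_0$, so $\int e^{2\mu}(1-v^2)\,dt\le C$. The case $v=0$ is (\ref{lapse}). The length is at most $\int e^\mu\sqrt{1-v^2}\,dt$, and the Cauchy-Schwarz inequality finishes the proof. $\Box$

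\section{On the behaviour as $t\to0$}

\subsection{The nature of the singularity}

The mean curvature of a slice of constant $t$ is $K=-e^{-\mu}(\dot\lambda+2/t)$. The Kretschmann scalar $\mathcal R=R_{\alpha\beta\gamma\delta}R^{\alpha\beta\gamma\delta}$ of (\ref{metric}) is computed in \cite{rein,tchapnda}. It is the sum of a square and
\[
\frac{8e^{-4\mu}}{t^2}\Big[\dot\lambda^2+\dot\mu^2-2(e^{\mu-\lambda}\mu')^2\Big]+\frac4{t^4}(e^{-2\mu}+k)^2 .
\]
By (\ref{field}), the bracket is at least $M^{-2}\big[\frac12(\hr+\hp)^2-2\hj^2\big]\ge0$. Thus, for either sign of $\Lambda$,
\begin{equation}\label{curv}
\mathcal R\ge\frac{4(M+kt)^2}{t^6},\qquad -K\ge\frac{3e^{-\mu}+Ve^{\mu}}{2t},
\end{equation}
where the second inequality follows from (\ref{field}) and $\hr\ge0$.

\begin{theorem}\label{t:sing}
(a) If $k\ge0$, then $M\ge c$ on $(0,t_0]\times S^1$. For small $t$ we have $\mathcal R\ge ct^{-6}$ and $K\le-ct^{-3/2}$.

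(b) If $k=-1$, then $K\le-c/t$ for small $t$, and $\limsup_{t\to0}t^{16/3}\mathcal R=\infty$ along almost every particle.
\end{theorem}
{\bf Proof.} (a) Twice the Hawking mass is $\varpi=M+kt-\Lambda t^3/3$, and $\dot\varpi=-2\hp\le0$. Suppose that for some $r$ we had $\varpi(t,r)\le0$ for all $t$. Then $\Lambda>0$ and $e^{2\mu(t,r)}\ge3/(\Lambda t^2)$, contrary to (\ref{lapse}). So the open sets $\{r:\varpi(t,r)>0\}$, which grow as $t$ decreases, cover $S^1$. By compactness and monotonicity, $\varpi\ge c$ for small $t$. Hence $M\ge c$, and (\ref{curv}) gives both estimates.

(b) For small $t$ we have $V\ge1/2$, so $-K\ge\sqrt{3V}/t\ge c/t$. Next, (\ref{Mba}) gives
\[
\int_0^{t_0}\!\!\int_0^1\frac{b\hr}M\,dr\,dt\le\int_0^1b(t_0,r)\,dr .
\]
By Fubini's theorem and the invariance of the particle measure, $\int_0^{t_0}e^\mu EM^{-1}dt$ is finite along almost every particle. Almost every particle has $F>0$, and $e^\mu EM^{-1}\ge\sqrt F\,t^{-1/2}M^{-3/2}$. The integral would therefore diverge if $Mt^{-1/3}$ stayed bounded. The claim now follows from (\ref{curv}). $\Box$

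\begin{theorem}\label{t:scc}
Suppose that $\Sigma$ is compact and the solution is smooth. Then $\mathcal M=(0,t_0)\times S^1\times\Sigma$ is $C^2$ past inextendible. That is, there is no extension with a $C^2$ Lorentzian metric in which a past directed timelike curve leaves $\mathcal M$.
\end{theorem}
{\bf Proof.} Along such a curve $t\to0$. If $k\ge0$, this contradicts Theorem \ref{t:sing}(a). Let $k=-1$.

Since $\mathcal M$ is globally hyperbolic, \cite[Proposition 2.2]{sbierski} and its proof apply, with time reversed. They give a chart $(x^0,\underline x)$ onto a box centred at the exit point, and a Lipschitz function $\varphi(\underline x)$, with the following properties. The set $W=\{x^0>\varphi\}$ lies in $\mathcal M$, the graph of $\varphi$ lies in the boundary of $\mathcal M$, and $\partial_0$ is timelike and future pointing on $W$. In particular $t\to0$ as $x^0$ decreases to $\varphi(\underline x)$.

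Since $W$ is simply connected, its projection to $\Sigma$ lifts to the hyperbolic plane. The two boosts and the rotation of the hyperboloid model then give Killing fields $X_1,X_2,X_3$ on $W$, with
\[
g(X_1,X_1)+g(X_2,X_2)-g(X_3,X_3)=2t^2 .
\]
We transport these fields to the boundary as in \cite{DR05}. Along the $x^0$-lines, the pair $(X_i,\nabla X_i)$ solves a linear ordinary differential equation whose coefficients are built from the metric, the Christoffel symbols and the curvature. These are locally bounded in the extension. Starting from a compact piece of a surface $x^0={\rm const}$ in $W$, we find that $X_i$ and $\nabla X_i$ are bounded down to the graph, for $\underline x$ in a small ball $B$. There $|\partial_0(t^2)|\le C$, and so $t^2\le C(x^0-\varphi(\underline x))$.

For small $\varepsilon$, the set $\{t<\varepsilon\}$ therefore contains $\{\underline x\in B,\ 0<x^0-\varphi<c\varepsilon^2\}$. Its volume is thus at least $c\varepsilon^2$. On the other hand,
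\[
{\rm Vol}\{t<\varepsilon\}=|\Sigma|\int_0^\varepsilon\!\!\int_0^1t^2b\,dr\,dt\le C\varepsilon^3 .
\]
This is a contradiction. $\Box$

\begin{remark}\rm
Take $k=-1$, $\Lambda=0$, $\mathring\mu=0$ and $\mathring\lambda$ a large constant. Let $\mathring f$ be even in $w$ and supported in a short $r$-interval. The solution contains a flat region, with metric $-dt^2+e^{2\mathring\lambda}dr^2+t^2d\Sigma_{-1}^2$, which reaches $t=0$. The universal cover of this region extends into Minkowski space. So the curvature need not blow up uniformly when $k=-1$, and the compactness of $\Sigma$ matters in Theorem \ref{t:scc}. That a compact hyperbolic quotient can destroy a Cauchy horizon was observed in \cite{IKSK}.
\end{remark}

\subsection{The leading asymptotics for large data}

\begin{definition}
A point $r_0\in S^1$ is a \emph{Kasner point} if there are a neighbourhood $I$ of $r_0$ and constants $c,C>0$ such that, on $(0,t_0]\times I$, we have $M\ge c$ and all particles satisfy $|w|\le C\sqrt t$. The open set of Kasner points is denoted by $\Kas$.
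\end{definition}

Recall from (\ref{mono}) that $a_0=\lim_{t\to0}te^{\lambda-\mu}$ exists everywhere.

\begin{theorem}\label{t:kasner}
(a) There are continuous functions $\lambda_*,\mu_*$ on $\Kas$ such that, locally uniformly on $\Kas$,
\begin{gather*}
\lambda=-\tfrac12\ln t+\lambda_*+O(t^{1/2}),\qquad \mu=\tfrac12\ln t+\mu_*+O(t),\\
\dot\lambda=-\frac1{2t}+O(t^{-1/2}),\qquad\dot\mu=\frac1{2t}+O(1),\qquad\mu'=O(1).
\end{gather*}
In particular $a_0>0$ on $\Kas$, and the generalized Kasner exponents converge there to $(-\frac13,\frac23,\frac23)$.

(b) Almost every $r$ with $a_0(r)>0$ belongs to $\Kas$.
\end{theorem}
{\bf Proof.} (a) Near a Kasner point, $\hr\le Ct^{-1/2}$, $|\hj|\le Ct$ and $\hp\le Ct^{3/2}$. The estimates for the derivatives follow from (\ref{field}) and $\mu'=-b\hj/t$. Integration gives those for $\lambda$ and $\mu$. The generalized Kasner exponents are $(t\dot\lambda,1,1)/(t\dot\lambda+2)$, which has the stated limit.

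(b) The proof has five steps.

\medskip\noindent
{\it Step 1. Choice of the point.} Define
\[
h(t,r)=\sup_{0<l\le1}\frac1{l+t^4}\int_{r-l}^{r+l}(b\hr)(t,\sigma)\,d\sigma,\qquad G=1+h+b\hr+t^{-1/2}e^\lambda\hn .
\]
These functions are continuous for $t>0$. For $t\le1$,
\[
h(t,r)\le\sum_{i\ge0,\ 2^{-i}\ge t^4}2^{i+1}\int_{|\sigma-r|\le2^{-i}}b\hr\,d\sigma .
\]
By (\ref{energy}) and the conservation of $N$, we obtain $\int_0^1G\,dr\le Ct^{-1/2}(1+|\ln t|)$. Hence, for almost every $r_0$,
\begin{equation}\label{good}
\int_0^{t_0}t^{-1/4}G(t,r_0)\,dt<\infty .
\end{equation}
Let $r_0$ be a Lebesgue point of $a_0$ which satisfies (\ref{good}) and $a_0(r_0)>0$. It suffices to prove that $r_0\in\Kas$. We translate $r_0$ to $0$, and allow constants to depend on this point.

By (\ref{mono}), $a(t,0)\ge c$, and so $M(t,0)=a/b\ge c_0>0$ for all $t$. Choose $t_*\in(0,t_0]$ with $V_0t_*\le c_0/4$. By continuity, $M\ge c_0/2$ on $[t_*,t_0]\times I$ for some interval $I=[-\delta,\delta]$ with $\delta<1$. Since $\dot M\le V_0$, we have $M\ge c_0/4$ on $(0,t_0]\times I$.

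Put
\[
y(t,r)=\int_0^ra\,d\sigma,\qquad Y=|y|+t^4,\qquad H(t,r)=\int_0^rb\hr\,d\sigma .
\]
We have $ca_0\le a\le C$, and $0$ is a Lebesgue point of $a_0$. After decreasing $\delta$, it follows that on $(0,t_0]\times I$
\begin{equation}\label{strip}
M\ge c,\qquad c_1|r|\le|y|\le C|r|,\qquad |H|\le Ch(t,0)\,Y,
\end{equation}
with a constant $c_1>0$.

\medskip\noindent
{\it Step 2. New variables.} For a particle in $(0,t_0]\times I$, define its rapidity $\theta$ by $w=m\sinh\theta$, and set
\[
\Theta=\theta+\frac Ht,\qquad\omega=\frac{\sqrt t}{m},\qquad z=\frac{\sinh\Theta}{\omega}.
\]
Then
\[
t^{3/2}/m_0\le\omega\le\sqrt t,\qquad \frac1{2t}\le\frac{\dot\omega}\omega\le\frac3{2t}.
\]
At $r=0$ we have $z=w/\sqrt t$. Let $Z(t)$ be the supremum of $|w|/\sqrt t$ over the particles at $(t,0)$, and $0$ if there are none.

From (\ref{vlasov}) and (\ref{field}),
\[
D\theta=\Big(\frac{\dot\omega}\omega-\frac V{2M}\Big)\tanh\theta-\frac{\hr\tanh\theta-\hj}{M}.
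\]
On $I$, the right side of (\ref{law}) is bounded in modulus by $Cb\hr/t$. Integrating (\ref{law}) from $0$ to $r$, and using $b\,Dr=(t/M)\tanh\theta$, we get
\[
D\Big(\frac Ht\Big)=\frac{\hr\tanh\theta-\hj}{M}+\frac{\hj}{M}(t,0)+O\Big(\frac{|H|}{t^2}\Big).
\]
The matter terms at the position of the particle cancel in the sum. Since $|\tanh\theta-\tanh\Theta|\le|H|/t$, we obtain
\[
D\Theta=\Big(\frac{\dot\omega}\omega-\frac V{2M}\Big)\tanh\Theta+S,\qquad |S|\le\frac{C|H|}{t^2}+\frac{|\hj|}{M}(t,0).
\]
Thus $Dz=-Vz/(2M)+S\omega^{-1}\cosh\Theta$. As $\cosh\Theta\le1+\omega|z|$, this gives
\[
|Dz|\le(C+|S|)|z|+|S|/\omega .
\]
At $r=0$, where $a,M\ge c$, there are two bounds for the current:
\[
\frac{|\hj|}M\le\frac{b\hr}a\le CG,\qquad
\frac{|\hj|}{M\omega}\le m_0Z\,\frac{\hn}{tM}=m_0Z\,\frac{e^\lambda\hn}{a\sqrt{tM}}\le CGZ .
\]
Finally, $Dy=t\tanh\theta+\int_0^r\dot a\,d\sigma$. By (\ref{Mba}) and $b=a/M\le Ca$, the last integral has modulus at most $|H|+C|y|$.

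Let $\beta(t)$ be a sufficiently large multiple of $G(t,0)$. We have shown that $|H|\le\beta Y$ and
\begin{align}
|Dy|&\le t\min(1,\omega|z|)+\beta Y,\label{Dy}\\
|Dz|&\le\beta\Big(1+\frac Y{t^2}\Big)|z|+\beta\,\frac{Y}{t^2\omega}+\beta Z .\label{Dz}
\end{align}

\medskip\noindent
{\it Step 3. Particles near $r=0$.} Let $\eta=1/20$. By (\ref{good}) we can fix $t_1\le\min(1,t_0)$ with
\[
\int_0^{t_1}t^{-1/4}\beta\,dt\le\eta,\qquad 5t_1^{7/4}<c_1\delta .
\]
Consider a particle with $Y(s)\le s^{7/4}$ at some time $s\le t_1$. For $t\in[s,t_1]$, as long as the particle stays in $I$, (\ref{Dy}) and Gronwall's inequality give
\begin{equation}\label{Ybound}
Y(t)\le2Y(s)+2t^4+t^2\min\Big(1,\ \omega(t)\sup_{[s,t]}|z|\Big)\le5t^{7/4}.
\end{equation}
By (\ref{strip}), it therefore stays in $I$ on all of $[s,t_1]$.

Put $\bar z=\sup_{[s,t_1]}|z|$ and $x=Y(s)/(s^2\omega(s))$. Since $\omega$ is increasing, (\ref{Ybound}) implies
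\[
1+\frac Y{t^2}\le6t^{-1/4},\qquad\frac{Y}{t^2\omega}\le2\Big(\frac st\Big)^2x+2m_0+\bar z .
\]
At the fixed time $t_1$, $|z|$ is bounded uniformly over all particles in $I$. Integrate (\ref{Dz}) from $t_1$ towards the past, using $(s/t)^2\le(s/t)^{1/4}$. The result is
\[
\bar z\le C+7\eta\bar z+2\eta s^{1/4}x+\eta\sup_{[s,t_1]}Z ,
\]
and hence
\begin{equation}\label{zbar}
\bar z\le C+s^{1/4}x+\tfrac1{10}\sup_{[s,t_1]}Z .
\end{equation}

First apply this to the particles at $(s,0)$. For them $Y(s)=s^4$ and $x\le m_0$, so
\[
Z(s)\le C+\tfrac1{10}\sup_{[s,t_1]}Z\qquad\text{for all }s\le t_1 .
\]
Since $Z$ is bounded on compact subintervals of $(0,t_1]$, it follows that $Z\le C$.

Now (\ref{zbar}) gives $|\sinh\Theta|\le C_1\omega+t^{-7/4}Y$ for every particle with $Y\le t^{7/4}$ at a time $t\le t_1$. Let $\gamma=\beta+t^{-3/4}$, which is integrable. By (\ref{Dy}) and $t|\theta|\le t|\Theta|+\beta Y$, every particle in $(0,t_1]\times I$ satisfies
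\begin{align}
\max(|Dy|,\,t|\theta|)&\le C_1t\omega+\gamma Y&&\text{if }Y\le t^{7/4},\label{near}\\
|Dy|&\le\gamma Y&&\text{if }Y>t^{7/4}.\label{far}
\end{align}

\medskip\noindent
{\it Step 4. A region which only slow particles enter.} Since $\gamma$ is integrable, there are arbitrarily small $t_2\le t_1$ with $\gamma(t_2)\le1/t_2$. For such a time define
\[
\ell(t)=t_2^{7/2}\exp\Big(-4\int_t^{t_2}\gamma\,ds\Big),\qquad\Omega=\{(t,r):0<t\le t_2,\ |y(t,r)|\le\ell(t)\}.
\]
If $t_2$ is small, then $t^4\le\frac12t_2^{7/2}\le\ell(t)\le t_2^{7/2}$ for $t\le t_2$. So $Y\le2\ell$ in $\Omega$. By (\ref{strip}), $\Omega$ lies over the interior of $I$ and contains $(0,t_2]\times I'$ for some neighbourhood $I'$ of $0$.

Follow a particle in $\Omega$ towards the future, up to the last time $s\le t_2$ until which it stays in $\Omega$. We claim that
\begin{equation}\label{entry}
|w(s)|\le C_2\sqrt s,\qquad\text{with $C_2$ independent of $t_2$.}
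\end{equation}

If $s=t_2$, then $Y\le2s^{7/2}\le s^{7/4}$ and $\gamma Y\le2s^{5/2}\le2m_0s\omega$.

If $s<t_2$, then $|y|=\ell$ at time $s$, and $|y|>\ell$ at a sequence of times decreasing to $s$. Hence $|Dy|\ge\dot\ell=4\gamma\ell\ge2\gamma Y$ at time $s$. This rules out (\ref{far}), so $Y\le s^{7/4}$. Then (\ref{near}) gives $\gamma Y\le C_1s\omega$.

In both cases (\ref{near}) yields $|\theta|\le2(C_1+m_0)\omega$. Since $\omega\le1$ and $m\omega=\sqrt s$, the claim (\ref{entry}) follows.

\medskip\noindent
{\it Step 5. The estimate inside $\Omega$.} This step is a local form of the small-data argument of \cite{rein}. By (\ref{vlasov}) and (\ref{field}),
\begin{equation}\label{Dw}
D\Big(\frac w{\sqrt t}\Big)=-\frac1{\sqrt t\,M}\Big(\frac V2w+\hr w-\hj E\Big).
\end{equation}
Let $\zeta(t)$ be the maximum of $C_2$ and the supremum of $|w|/\sqrt\tau$ over all particles in $\Omega$ at times $\tau\in[t,t_2]$. By (\ref{entry}), $\zeta(t_2)=C_2$. The function $\zeta$ is continuous, by (\ref{entry}) and because the right side of (\ref{Dw}) is bounded for all particles on compact time intervals.

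Suppose that $\zeta(t)\le3C_2$. At times $\tau\in[t,t_2]$ we then have $\hr\le C\tau^{-1/2}$, $|\hj|\le C\tau$ and $E\le C/\tau$ in $\Omega$. The right side of (\ref{Dw}) is therefore bounded there by $C_3\tau^{-1/2}$, with $C_3$ independent of $t_2$. Together with (\ref{entry}) this gives
\[
\zeta(t)\le C_2+2C_3\sqrt{t_2}\le2C_2,
\]
provided that $t_2$ was chosen small enough. By continuity, $\zeta\le2C_2$ on $(0,t_2]$. Since $w$ is bounded on $[t_2,t_0]$ and $M\ge c$ over $I'$, we conclude that $0\in\Kas$. $\Box$

\medskip
The theorem turns integral estimates for $a$ into bounds on the set where Kasner asymptotics fail.

\begin{corollary}\label{c:size}
For all $k$ and $\Lambda$ we have $\int_{S^1\setminus\Kas}a(t,r)\,dr\le C\sqrt t$, and
\begin{equation}\label{size1}
\int_{S^1\setminus\Kas}e^{\mathring\lambda-\mathring\mu}\,dr\le2\int_0^1e^{\mathring\lambda+\mathring\mu}\big(4\pi t_0^2\,\rho(t_0,r)+V_0\big)\,dr .
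\end{equation}
If $k\ge0$ and $\Lambda\le0$, then also
\begin{equation}\label{size2}
\int_{S^1\setminus\Kas}e^{\mathring\lambda-2\mathring\mu}\,dr\le2N\sqrt{1+F_0/t_0^2}.
\end{equation}
\end{corollary}
{\bf Proof.} For almost every $r\notin\Kas$ we have $a_0(r)=0$, and so
\[
a(t,r)=\int_0^tb\,(V+\hr-\hp)\,ds .
\]
By (\ref{energy}), the integral of this over $S^1\setminus\Kas$ is at most $2\mathcal E\sqrt t+V_0t\int_0^1b(t_0,r)\,dr$. This proves the first claim, and $t=t_0$ gives (\ref{size1}).

If $k\ge0$ and $\Lambda\le0$, then $V\le0$ and $M(t_0,r)\le M(s,r)$. Moreover $b\sqrt M=\sqrt s\,e^\lambda$ and $\hr-\hp\le m_0\hn/s$ at time $s$. Hence, for almost every $r\notin\Kas$,
\[
t_0^{3/2}e^{\mathring\lambda-2\mathring\mu}=(a\sqrt M)(t_0,r)\le m_0\int_0^{t_0}s^{-1/2}e^\lambda\hn\,ds .
\]
Integration in $r$ gives (\ref{size2}). $\Box$

\medskip
Unlike the smallness conditions of \cite{rein,tchapnda}, these bounds contain neither $w_0$ nor $\|\mathring f\|_\infty$. For example, let $k\ge0$, $\Lambda\le0$ and $\mathring\lambda=\mathring\mu=0$, and let $\mathring f$ be even in $w$. For fixed $t_0$ and $F_0$, Kasner asymptotics hold outside a closed set of measure $O(N)$, however large the radial momenta and the energy density are.

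The set $\Kas$ can be empty. This happens for the flat Friedmann solutions, in which $k=\Lambda=0$, $\lambda=\ln t$ and $f$ is a function of $t^2w^2+F$. So the alternative $a_0=0$ cannot be dropped.

For $k\ge0$ this alternative has a simple meaning. We have $M\ge c$ by Theorem \ref{t:sing}, and $\partial_t\ln a=(V+\hr-\hp)/M$. Thus, up to a set of measure zero, $\Kas$ is exactly the set of $r$ for which
\[
\int_0^{t_0}te^{2\mu}\rho\,dt<\infty,
\]
that is, for which the total contribution of the matter term to $\lambda$ is finite.

\section{Concluding remarks}

For data as in Proposition \ref{p:local}, past existence in areal time is now settled for all $k$ and $\Lambda$: only vacuum solutions can stop at a positive area radius. Every non-vacuum solution has particle horizons and a crushing singularity at finite proper time. For smooth non-vacuum solutions with compact surfaces of symmetry, the $C^2$ form of strong cosmic censorship holds in the past without exception.

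Several questions are not answered here. We have not shown that $\Kas$ is dense, or even non-empty, for generic large data, and we have not classified the behaviour on the set where $a_0=0$. We do not know whether the exceptional null set in Theorem \ref{t:kasner}(b) can be non-empty. Finally, Theorem \ref{t:horizon} places the singular boundary at finite conformal distance, but it does not exclude null segments in that boundary.

\end{document}
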